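\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hitchin--Kobayashi Correspondence via Resolvents]
{A Short Proof of the Hitchin--Kobayashi Correspondence for Quiver Bundles
over Generalized K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

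\begin{abstract}
We give a short proof of a theorem of Hu and Huang: over a compact generalized
K\"ahler manifold whose metric is Gauduchon for both complex structures, the
$(\alpha,\sigma,\tau)$-polystable $I_\pm$-holomorphic quiver bundles are exactly
those carrying an $(\alpha,\sigma,\tau)$-Hermitian--Einstein metric. The equation
is perturbed by $\eps(f-f^{-1})$, the a priori estimates come from one curvature
identity, and the destabilizing projection is a single weak limit of resolvents
$t(f+t)^{-1}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hitchin--Kobayashi correspondence says that a holomorphic vector bundle carries
a Hermitian--Einstein metric precisely when it is polystable. On compact K\"ahler
manifolds it is due to Narasimhan--Seshadri, Donaldson and Uhlenbeck--Yau
\cite{NS,D1,D2,UY}. It has been extended by changing the base, for instance to a
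Gauduchon manifold \cite{Bu,LY,LT}, and by adding fields, for instance a Higgs field
\cite{Hi,Si}. It has also been reproved in several ways, recently by geodesic rays
\cite{JMS}, by twisted equations \cite{WYY} and by iteration \cite{CSZ,FXYY}.

Here the base is a generalized K\"ahler manifold \cite{GHR,Gu}, which has two complex
structures $I_\pm$, and the additional fields are the arrows of a quiver. Quiver
bundles on K\"ahler manifolds were treated by \'Alvarez-C\'onsul and Garc\'ia-Prada
\cite{AG}, and single $I_\pm$-holomorphic bundles by S.~Hu, Moraru and Seyyedali
\cite{HMS}. Our purpose is a simpler proof of the following theorem of Z.~Hu and
P.~Huang \cite{HH}, which joins the two settings.

\begin{theorem}[= Theorem \ref{main}]
Let $(X,I_+,I_-,g,b)$ be a compact generalized K\"ahler manifold with $g$ Gauduchon
for $I_+$ and for $I_-$, and let $Q$ be a quiver. An $I_\pm$-holomorphic $Q$-bundle
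over $X$ has an $(\alpha,\sigma,\tau)$-Hermitian--Einstein metric if and only if it
is $(\alpha,\sigma,\tau)$-polystable.
\end{theorem}

Write the equation as $K(Hf)=0$, where $H$ is a background metric and $f$ is a
positive endomorphism. The proofs in \cite{LT,HMS,HH} follow \cite{UY} and add the
term $\eps\log f$. They estimate $df/d\eps$ by a spectral gap, integrate the estimate
in $\eps$, and, if $f$ is unbounded, obtain a destabilizing subsheaf from iterated
limits of fractional powers of $f$. Simpson's alternative \cite{Si}, used in
\cite{AG,NZ}, takes a limit of $\log f/\|\log f\|$, shows by a two-variable functional
calculus that its eigenvalues are constant, and examines the resulting filtration.
For a single holomorphic bundle, Wang, Yang and Yau \cite{WYY} use the rational
perturbation $\eps(1-f^{-1})$, which is the closest to ours. Their proof rests on a
comparison principle, a pointwise $C^1$ estimate, Moser iteration and an adaptation
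of the construction in \cite{UY}.

We keep the continuity method and use the perturbation $\eps(f-f^{-1})$. The main
step is to write the formula for the change of curvature for both $f$ and $f+t$,
where $t>0$ is a constant, and to subtract. The second derivatives cancel, and what
remains is an exact Chern--Weil formula for the resolvent $p=t(f+t)^{-1}$
(Proposition \ref{resolvent}). If $f$ is large, averaging over $t$ gives a value for
which $p$ is almost a projection. One weak limit then yields the projection, its
holomorphicity for both complex structures, its invariance under the arrows and the
slope inequality. The symmetry between $f$ and $f^{-1}$ shows that the projection is
neither $0$ nor $1$. We need no derivatives of logarithms or fractional powers of
endomorphisms, no normalization of determinants, no estimate of $df/d\eps$, no
comparison principle and no pointwise gradient estimate. Nor do we use that stable
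objects are simple.

Several ingredients are borrowed. Destabilizing by a weakly holomorphic projection is
the idea of \cite{UY}, and the way of choosing the background metric comes from
\cite{LT}. Proposition \ref{identity} is the quiver form of a standard computation
\cite{D1,Si}. The distance $\Tr(h+h^{-1}-2)$, and the plan of proving uniform
convergence before bounding derivatives, are from \cite{D1,Si}. Proposition
\ref{resolvent} is a version of the classical Gauss--Codazzi formula for a sum of two
metrics; we do not know of an earlier use of it to produce the destabilizing subsheaf.

Besides textbook analysis, we quote only the two facts about subsheaves in Theorem
\ref{quoted}: the Chern--Weil formula and the Uhlenbeck--Yau regularity theorem for
weakly holomorphic projections. Both are also taken as known in \cite{HH}, and neither
involves stability or the Hermitian--Einstein equation. No result of \cite{HH} is used.
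The form $b$ plays no role, so the proof applies to twisted generalized K\"ahler
manifolds as well.

\section{Setups}

The definitions in this section are those of \cite{HH}; see also \cite{AG,HMS}.

\begin{definition}
A \emph{generalized K\"ahler structure} on a manifold $X$ consists of a Riemannian
metric $g$, a two-form $b$, and two $g$-orthogonal complex structures $I_\pm$ such
that $I_\pm$ is parallel for $\nabla^g\pm\frac12g^{-1}db$, where $\nabla^g$ is the
Levi-Civita connection.
\end{definition}

Put $\omega_\pm=g(I_\pm\cdot,\cdot)$ and let $\Lambda_\pm$ be the contraction with
$\omega_\pm$. Our standing assumptions are:
\begin{itemize}
\item $X$ is compact and connected, of real dimension $2n$;
\item $\partial_\pm\bar\partial_\pm\omega_\pm^{n-1}=0$ and $d\Vol_g=\omega_\pm^n/n!$.
\end{itemize}
Functions are integrated against $d\Vol_g$. If $V$ is holomorphic for $I_+$ or for
$I_-$, and $\mathbb F_H^\pm$ is the corresponding Chern curvature of a metric $H$, then
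\[
\deg_\pm V=\frac{(n-1)!}{2\pi}\int_X\Tr(\sqrt{-1}\Lambda_\pm\mathbb F^\pm_H)
\]
does not depend on $H$, by the Gauduchon condition. The degree of a coherent sheaf is
that of its determinant line bundle.

Fix a quiver $Q$, with finite vertex set $Q_0$, finite arrow set $Q_1$, and head and
tail maps $h,t:Q_1\to Q_0$. For each $i\in Q_0$ fix $\alpha_i\in(0,1)$, $\sigma_i>0$
and $\tau_i\in\mathbb R$, and set $c_i^+=\alpha_i\sigma_i$ and
$c_i^-=(1-\alpha_i)\sigma_i$.

\begin{definition}
\begin{enumerate}
\item An \emph{$I_\pm$-holomorphic $Q$-bundle} $\cE=(E,\phi)$ assigns to each vertex a
complex vector bundle $E_i$ with an $I_+$-holomorphic structure $\bar\partial_+$ and an
$I_-$-holomorphic structure $\bar\partial_-$, and to each arrow a map
$\phi_a:E_{t(a)}\to E_{h(a)}$ which is holomorphic for both.

\item A \emph{coherent $Q$-subsheaf} $\cF$ is a family of coherent subsheaves
$F_{\pm i}\subset(E_i,\bar\partial_\pm)$ with
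$\phi_a(F_{\pm t(a)})\subset F_{\pm h(a)}$, subject to the following condition. There
are $I_\pm$-analytic sets $Z_\pm$ of codimension at least $2$ such that each
$F_{\pm i}$ is a subbundle off $Z_\pm$, and $F_{+i}$, $F_{-i}$ are the same smooth
subbundle $F_i$ off $Z=Z_+\cup Z_-$. It is \emph{proper} if
$0<\sum_i\rk F_i<\sum_i\rk E_i$. Its \emph{$(\alpha,\sigma,\tau)$-slope} is
\[
\mu(\cF)=\frac{\sum_i\big(c_i^+\deg_+F_{+i}+c_i^-\deg_-F_{-i}-\tau_i\rk F_i\big)}
{\sum_i\sigma_i\rk F_i}.
\]

\item $\cE$ is \emph{$(\alpha,\sigma,\tau)$-stable} if $\mu(\cF)<\mu(\cE)$ for all
proper $\cF$, and \emph{$(\alpha,\sigma,\tau)$-polystable} if it is a direct sum of
stable $I_\pm$-holomorphic $Q$-bundles of slope $\mu(\cE)$.
\end{enumerate}
\end{definition}

Asking in (2) only that $F_{+i}$ and $F_{-i}$ be the same subbundle on a dense open set
gives the same notion of stability, because saturation does not lower degrees. We
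usually omit the prefix $(\alpha,\sigma,\tau)$.

We work on $E=\bigoplus_iE_i$, of rank $r$, and extend each $\phi_a$ by zero to an
endomorphism of $E$. An endomorphism is \emph{diagonal} if it preserves every $E_i$.
In particular $c^\pm,\sigma,\tau$ are diagonal endomorphisms, scalar on each $E_i$.
A \emph{Hermitian metric on $\cE$} is a smooth Hermitian metric on $E$ for which the
$E_i$ are mutually orthogonal.

\begin{definition}
Let $\lambda=2\pi/((n-1)!\Vol(X))$. A Hermitian metric $H$ on $\cE$ is
\emph{$(\alpha,\sigma,\tau)$-Hermitian--Einstein} if, for some constant $\gamma$, the
diagonal $H$-self-adjoint endomorphism
\[
K(H)=\sum_\pm c^\pm\sqrt{-1}\Lambda_\pm\mathbb F_H^\pm
+\sum_{a\in Q_1}[\phi_a,\phi_a^{*H}]-\lambda(\tau+\gamma\sigma)
\]
vanishes.
\end{definition}

\begin{remark}\label{gamma}
Since commutators are traceless, $\int_X\Tr K(H)=0$ is equivalent to
$\gamma=\mu(\cE)$. We therefore fix this value of $\gamma$, and then
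\begin{equation}\label{zero}
\int_X\Tr K(H)=0\qquad\text{for every Hermitian metric $H$ on $\cE$.}
\end{equation}
\end{remark}

Given a Hermitian metric $H$ on $\cE$, our notation is as follows.
\begin{itemize}
\item $S(\cE,H)$ consists of the smooth diagonal $H$-self-adjoint endomorphisms, and
$S^+(\cE,H)$ of the positive definite ones. For $f\in S^+(\cE,H)$ we put
$Hf=H(f\cdot,\cdot)$. Adjoints and norms refer to $H$, with $|A|^2=\Tr(AA^*)$.

\item For a diagonal endomorphism $s$, set
\[
Ds=\Big(\sqrt{c^+}\,\bar\partial_+s,\ \sqrt{c^-}\,\bar\partial_-s,\
([\phi_a,s])_{a\in Q_1}\Big).
\]
In local unitary coframes for $I_+$ and $I_-$ this is a finite list of endomorphisms
$D_\nu s$. Each $D_\nu$ satisfies the Leibniz rule, and $D1=0$.

\item $\nabla$ is the $I_+$-Chern connection of $H$, and $\partial_H^\pm$ is the
$(1,0)$-part of the $I_\pm$-Chern connection. For $s\in S(\cE,H)$ we have
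$\partial_H^\pm s=(\bar\partial_\pm s)^*$, so $|\nabla s|\le C|Ds|$.

\item On functions, $P_i=\sum_\pm c_i^\pm\sqrt{-1}\Lambda_\pm\bar\partial_\pm\partial_\pm$.
As $g$ is Hermitian for both structures, $P_i=\frac12\sigma_i\Delta+V_i$, where
$\Delta=d^*d$ and $V_i$ is a real vector field. By the Gauduchon condition,
$\int_XP_iu=0$ for every smooth $u$.

\item $L^q_k$ denotes a Sobolev space. We fix $q>2n$, so that $L^q_2$ embeds compactly
in $C^1$.
\end{itemize}

These are the two results about subsheaves that we quote.

\begin{theorem}\label{quoted}
Let $(V,H)$ be a Hermitian holomorphic bundle on a compact connected Gauduchon
manifold $Y$ of complex dimension $n$.
\begin{enumerate}
\item \textup{(Chern--Weil formula; see \cite{LT}.)} Let $F\subset V$ be a coherent
subsheaf which is a subbundle off an analytic set of codimension at least $2$, and let
$\Theta$ be the orthogonal projection onto it there. Then $\bar\partial\Theta$ is
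square integrable and
\[
\frac{2\pi}{(n-1)!}\deg F
=\int_Y\Big(\Tr(\Theta\sqrt{-1}\Lambda\mathbb F_H)-|\bar\partial\Theta|^2\Big).
\]
\item \textup{(\cite{UY}; see also \cite{Po} and, for the non-K\"ahler statement,
\cite[\S3.4]{LT}.)} Let $\Theta\in L^2_1(\End V)$ satisfy $\Theta=\Theta^*=\Theta^2$
and $(1-\Theta)\bar\partial\Theta=0$. Then $\Theta$ is almost everywhere the orthogonal
projection onto a saturated coherent subsheaf of $V$, which is a subbundle off an
analytic set of codimension at least $2$.
\end{enumerate}
\end{theorem}

Let $\cF\ne0$ be a coherent $Q$-subsheaf and $\Theta$ the orthogonal projection onto
$\bigoplus_iF_i$. From $(1-\Theta)\phi_a\Theta=0$ we get
$[\Theta,\phi_a]=\Theta\phi_a(1-\Theta)$, and so
$\Tr(\Theta[\phi_a,\phi_a^*])=\Tr([\Theta,\phi_a]\phi_a^*)=|[\phi_a,\Theta]|^2$.
Summing Theorem \ref{quoted}(1) with the weights $c_i^\pm$ therefore gives
\begin{equation}\label{CW}
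\frac{2\pi}{(n-1)!}\Big(\sum_i\sigma_i\rk F_i\Big)\big(\mu(\cF)-\mu(\cE)\big)
=\int_X\Big(\Tr(\Theta K(H))-|D\Theta|^2\Big).
\end{equation}

\section{The Hitchin--Kobayashi Correspondence}

One direction follows from \eqref{CW} in the usual way.

\begin{lemma}\label{easy}
An $I_\pm$-holomorphic $Q$-bundle with a Hermitian--Einstein metric is polystable.
\end{lemma}

\begin{proof}
Suppose that $K(H)=0$ and that $\cE$ is not stable. Take a proper $\cF$ with
$\mu(\cF)\ge\mu(\cE)$. By \eqref{CW}, $D\Theta=0$ off $Z$. The projection onto
$\bigoplus_iF_{+i}$ is smooth off $Z_+$, hence $I_+$-holomorphic there by continuity,
and it extends holomorphically across $Z_+$ by Hartogs' theorem. Thus $\Theta$ extends
smoothly to $X$, with $\Theta=\Theta^*=\Theta^2$ and $D\Theta=0$ everywhere. Its image
and kernel split $\cE$ orthogonally into two $I_\pm$-holomorphic $Q$-bundles of smaller
rank. Both are Hermitian--Einstein with the same constant $\gamma$, so both have slope
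$\mu(\cE)$ by Remark \ref{gamma}. We conclude by induction on $r$.
\end{proof}

The converse is based on the following identity.

\begin{proposition}\label{identity}
For every Hermitian metric $H$ on $\cE$ and every $f\in S^+(\cE,H)$,
\begin{equation}\label{basic}
f\big(K(Hf)-K(H)\big)=Lf+\sum_\nu(D_\nu f)f^{-1}(D_\nu f)^*,
\end{equation}
where $L$ is the linear operator
\[
Lf=\sum_\pm c^\pm\sqrt{-1}\Lambda_\pm\bar\partial_\pm\partial_H^\pm f
+\sum_a[\phi_a,[\phi_a^*,f]].
\]
In particular,
\begin{equation}\label{trace}
\Tr\big(f(K(Hf)-K(H))\big)=\sum_iP_i(\Tr f_i)+|(Df)f^{-1/2}|^2.
\end{equation}
\end{proposition}

\begin{proof}
We have $\mathbb F^\pm_{Hf}-\mathbb F^\pm_H=\bar\partial_\pm(f^{-1}\partial_H^\pm f)$
and $\phi_a^{*Hf}-\phi_a^*=f^{-1}[\phi_a^*,f]$. The Leibniz rule gives
\begin{align*}
f\,\bar\partial_\pm(f^{-1}\partial_H^\pm f)
&=\bar\partial_\pm\partial_H^\pm f-(\bar\partial_\pm f)f^{-1}\wedge\partial_H^\pm f,\\
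f\,[\phi_a,f^{-1}[\phi_a^*,f]]
&=[\phi_a,[\phi_a^*,f]]-[\phi_a,f]f^{-1}[\phi_a^*,f].
\end{align*}
Now use $\partial_H^\pm f=(\bar\partial_\pm f)^*$ and $[\phi_a^*,f]=-[\phi_a,f]^*$,
together with $-\sqrt{-1}\Lambda_\pm(\bar\theta^j\wedge\theta^k)=\delta_{jk}$ for a
unitary coframe $(\theta^j)$ of $(1,0)$-forms.
\end{proof}

Note that $L1=0$, and that $L$ differs from $\frac12\sigma\nabla^*\nabla$ by an operator
of order at most one. For a background metric $H$ and $\eps\in[0,1]$, consider the
perturbed equation
\begin{equation}\label{pert}
K(Hf)+\eps(f-f^{-1})=0,\qquad f\in S^+(\cE,H),
\end{equation}
and let $J\subset[0,1]$ be the set of $\eps$ for which it has a solution. We must show
that $0\in J$ when $\cE$ is stable. By \eqref{basic}, the equation multiplied by $f$
reads
\begin{equation}\label{semilinear}
Lf+\sum_\nu(D_\nu f)f^{-1}(D_\nu f)^*+fK(H)+\eps(f^2-1)=0.
\end{equation}
A positive definite solution of class $L^q_2$ has H\"older continuous first
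derivatives, so it is smooth by Schauder theory.

\begin{proposition}\label{open}
The set $J\cap(0,1]$ is open in $(0,1]$, and $H$ can be chosen so that $1\in J$.
\end{proposition}

\begin{proof}
The left side of \eqref{semilinear} equals $fK(Hf)+\eps(f^2-1)$, which is
$H$-self-adjoint. It thus defines a smooth map from positive definite $L^q_2$ sections
to $L^q$ sections of the bundle of diagonal self-adjoint endomorphisms. Its derivative
at a solution $f$ has principal part $\frac12\sigma\nabla^*\nabla$, so it is Fredholm of
index zero with smooth kernel. By the implicit function theorem, it is enough to show
that this kernel vanishes for $\eps>0$.

Write an element of the kernel as $f\eta$, with $\eta\in S(\cE,H')$ and $H'=Hf$.
Differentiating \eqref{pert} along $f(1+s\eta)$ gives
\[
\dot K+\eps(f\eta+\eta f^{-1})=0,\qquad
\dot K=\tfrac{d}{ds}\big|_{s=0}K(H'(1+s\eta)).
\]
Integrate \eqref{trace} for the metric $H'$ and the endomorphism $1+s\eta$. In view of
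\eqref{zero}, this gives $\int_X\Tr\big(s\eta\,(K(H'(1+s\eta))-K(H'))\big)\ge0$.
Dividing by $s^2$ and letting $s\to0$, we find
\[
0\le\int_X\Tr(\eta\dot K)=-\eps\int_X\Tr\big(\eta(f+f^{-1})\eta\big).
\]
With respect to $H'$, $\eta$ is self-adjoint and $f+f^{-1}$ is self-adjoint and positive
definite. Hence $\eta=0$.

For the second assertion, take any Hermitian metric $H_0$ on $\cE$, and put
$A=\frac12K(H_0)$ and $f=\sqrt{1+A^2}-A$. Then $f$ is positive and $f^{-1}-f=K(H_0)$.
So $f$ solves \eqref{pert} with $\eps=1$ and $H=H_0f^{-1}$.
\end{proof}

We fix such an $H$ for the rest of the paper. Next comes a mean value inequality for
Donaldson's distance between two metrics. The operators $P_i$ need not be proportional
to one another, so we use Green's formula rather than a maximum principle.

\begin{proposition}\label{mean}
Let $H_1$ and $H_2=H_1h$ be Hermitian metrics on $\cE$, let $w=\Tr(h+h^{-1}-2)$, and
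let $\psi$ be a continuous function with
\[
\Tr\big((h-h^{-1})(K(H_2)-K(H_1))\big)\le\psi .
\]
Then $\sup_Xw\le C(\|w\|_{L^q}+\|\psi\|_{L^q})$, with $C$ independent of $H_1$, $H_2$
and $\psi$.
\end{proposition}

\begin{proof}
Put $w_i=\Tr(h_i+h_i^{-1}-2)\ge0$. Adding \eqref{trace} for $(H_1,h)$ and for
$(H_2,h^{-1})$ gives $\sum_iP_iw_i\le\psi$. So the function
$u=\frac12\sum_i\sigma_iw_i$, which is comparable to $w$, satisfies
$\Delta u\le\psi-\sum_iV_iw_i$. The Green function of $\Delta$ with pole $x$ can be
normalized so that $G_x\ge0$ and
$G_x+|dG_x|\le C\operatorname{dist}(x,\cdot)^{1-2n}$ \cite[Theorem 4.13]{Au}. Green's
formula and an integration by parts give
\[
u(x)\le\frac1{\Vol(X)}\int_Xu+\int_XG_x\psi
+\sum_i\int_Xw_i\operatorname{div}(G_xV_i).
\]
Since $q>2n$, both $G_x$ and $dG_x$ are bounded in $L^{q/(q-1)}$, uniformly in $x$.
H\"older's inequality completes the proof.
\end{proof}

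We measure the size of $f\in S^+(\cE,H)$ by $M(f)=\sup_X\Tr(f+f^{-1})$.

\begin{corollary}\label{mass}
There is a constant $\delta>0$ such that, for every $\eps\in(0,1]$ and every solution
$f$ of \eqref{pert},
\[
\int_X\Tr f=\int_X\Tr f^{-1}\ge\delta M(f).
\]
\end{corollary}

\begin{proof}
The equality follows from \eqref{zero} and \eqref{pert}. Put
$v=\Tr(f+f^{-1})\ge2r$. By \eqref{pert},
\[
\Tr\big((f-f^{-1})(K(Hf)-K(H))\big)
=-\eps|f-f^{-1}|^2-\Tr\big((f-f^{-1})K(H)\big)\le Cv.
\]
Proposition \ref{mean}, with $w=v-2r$, now gives
$M(f)\le C\|v\|_{L^q}\le CM(f)^{1-1/q}\|v\|_{L^1}^{1/q}$. Hence
$M(f)\le C^q\int_Xv=2C^q\int_X\Tr f$.
\end{proof}

In the two lemmas below, $f_k$ is a solution of \eqref{pert} with parameter
$\eps_k\in(0,1]$, and $M_k=M(f_k)$.

\begin{lemma}\label{bounded}
If $M_k$ is bounded and $\eps_k\to\eps\in[0,1]$, then $\eps\in J$.
\end{lemma}

\begin{proof}
The endomorphisms $f_k$ and $f_k^{-1}$ are uniformly bounded, and so is $K(Hf_k)$ by
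\eqref{pert}. Integrating \eqref{trace} bounds $f_k$ in $L^2_1$. After passing to a
subsequence, $f_k$ converges in $L^2$, and hence in $L^q$. Apply Proposition \ref{mean}
to $Hf_l$ and $Hf_k$. Here $h=f_l^{-1}f_k$, so
\[
w=|f_l^{-1/2}(f_k-f_l)f_k^{-1/2}|^2,\qquad
h-h^{-1}=(f_l^{-1}+f_k^{-1})(f_k-f_l).
\]
We obtain $\|f_k-f_l\|_{L^\infty}^2\le C\|f_k-f_l\|_{L^q}$. Thus $f_k$ converges
uniformly to a positive definite $f$.

For any smooth endomorphism $s$, integration by parts gives
$\int_X|\nabla s|^{2q}\le C\|s\|_{L^\infty}\int_X|\nabla^2s||\nabla s|^{2q-2}$.
H\"older's inequality turns this into the Gagliardo--Nirenberg inequality
$\|\nabla s\|_{L^{2q}}^2\le C\|s\|_{L^\infty}\|s\|_{L^q_2}$, which we use for
$s=f_k-f_l$. By \eqref{semilinear}, $|Lf_k|\le C(1+|\nabla f_k|^2)$. The $L^q$ estimate
for $L$ therefore yields
\begin{align*}
\|f_k\|_{L^q_2}&\le C\big(1+\|\nabla f_k\|^2_{L^{2q}}\big)\\
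&\le C'\Big(1+\|\nabla f_l\|^2_{L^{2q}}
+\|f_k-f_l\|_{L^\infty}\big(\|f_k\|_{L^q_2}+\|f_l\|_{L^q_2}\big)\Big),
\end{align*}
with $C'$ independent of $k$ and $l$. Fix $l$ so that
$C'\|f_k-f_l\|_{L^\infty}\le\frac12$ for all $k\ge l$. Absorbing the term in
$\|f_k\|_{L^q_2}$ shows that $f_k$ is bounded in $L^q_2$. Hence $f_k\to f$ weakly in
$L^q_2$ and strongly in $C^1$. So $f$ solves \eqref{semilinear} with parameter $\eps$,
and it is smooth.
\end{proof}

It remains to show that unbounded solutions violate stability. The next proposition
should be compared with the right side of \eqref{CW}.

\begin{proposition}\label{resolvent}
For $f\in S^+(\cE,H)$ and a constant $t>0$, put
\[
p=t(f+t)^{-1},\qquad \beta=p^{-1/2}(Dp)(1-p)^{-1/2}.
\]
Then
\begin{equation}\label{key}
\int_X|\beta|^2=\int_X\Tr\big(p\,(K(H)-K(Hf))\big).
\end{equation}
If $f$ solves \eqref{pert}, then
\begin{equation}\label{keyineq}
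\int_X|\beta|^2\le\int_X\Tr\big(pK(H)\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $R=(f+t)^{-1}$, so that $p=tR$, $1-p=fR$ and $f^{-1}-R=tRf^{-1}$. Subtract
\eqref{basic} for $f+t$ from \eqref{basic} for $f$. Since $L$ and $D$ annihilate the
constant $t$,
\[
fK(Hf)+tK(H)-(f+t)K(H(f+t))=t\sum_\nu(D_\nu f)Rf^{-1}(D_\nu f)^*.
\]
Multiply on the left by $R$ and take the trace. From $Dp=-tR(Df)R$ we get
$\beta=-t^{1/2}R^{1/2}(Df)R^{1/2}f^{-1/2}$, so the result is
\[
\Tr\big((1-p)K(Hf)\big)+\Tr\big(pK(H)\big)-\Tr K(H(f+t))=|\beta|^2.
\]
Integrating, and using \eqref{zero} for $Hf$ and $H(f+t)$, proves \eqref{key}.

Now let $K(Hf)=\eps(f^{-1}-f)$. The functions $\frac t{x+t}-\frac t{1+t}$ and
$x^{-1}-x$ of $x>0$ both have the sign of $1-x$. So, by \eqref{zero} again,
\[
\int_X\Tr\big(pK(Hf)\big)
=\eps\int_X\Tr\Big(\big(p-\tfrac t{1+t}\big)(f^{-1}-f)\Big)\ge0,
\]
and \eqref{keyineq} follows.
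\end{proof}

\begin{remark}
The orthogonal projection of $(E,tH)\oplus(E,Hf)$ onto the graph of the identity sends
$(e,0)$ to $(pe,pe)$. Identity \eqref{key} is the Chern--Weil formula for this graph,
which is a copy of $\cE$. This explains the choice of $p$, but is not needed below.
\end{remark}

\begin{lemma}\label{unbounded}
If $M_k\to\infty$, then $\cE$ has a proper coherent $Q$-subsheaf $\cF$ with
$\mu(\cF)\ge\mu(\cE)$.
\end{lemma}

\begin{proof}
(1) \emph{Choice of $t$.} For $p=t(f_k+t)^{-1}$, an eigenvalue $x$ of $f_k$ contributes
$tx/(x+t)^2$ to $\Tr(p-p^2)$. Since $\int_0^\infty x(x+t)^{-2}dt=1$,
\[
\int_0^\infty\Big(\int_X\Tr(p-p^2)\Big)\frac{dt}t=r\Vol(X).
\]
Hence there is $t_k\in[1,\sqrt{M_k}]$ such that $p_k=t_k(f_k+t_k)^{-1}$ satisfies
\begin{equation}\label{almost}
\int_X\Tr(p_k-p_k^2)\le\frac{2r\Vol(X)}{\log M_k}\longrightarrow0.
\end{equation}

(2) \emph{The limit.} We have $0<p_k<1$ and
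\begin{equation}\label{factor}
Dp_k=p_k^{1/2}\beta_k(1-p_k)^{1/2},
\end{equation}
where $\beta_k$ is bounded in $L^2$ by \eqref{keyineq}. So $p_k$ is bounded in $L^2_1$.
Along a subsequence, $p_k\to\Theta$ weakly in $L^2_1$ and almost everywhere, and
$\beta_k\to\beta_\infty$ weakly in $L^2$. The limit $\Theta$ is diagonal and
self-adjoint with $0\le\Theta\le1$, so \eqref{almost} gives $\Theta^2=\Theta$. The outer
factors in \eqref{factor} are therefore bounded and converge almost everywhere to
$\Theta$ and $1-\Theta$. Passing to the weak limit,
\[
D\Theta=\Theta\beta_\infty(1-\Theta).
\]
Together with \eqref{keyineq} and the weak lower semicontinuity of the norm, this gives
\begin{equation}\label{limit}
(1-\Theta)D\Theta=0,\qquad
\int_X|D\Theta|^2\le\int_X|\beta_\infty|^2\le\int_X\Tr(\Theta K(H)).
\end{equation}

(3) \emph{The limit is neither $0$ nor $1$.} Since $f_k\le M_k$ and $f_k^{-1}\le M_k$,
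\begin{align*}
f_k&=f_kp_k+f_k(1-p_k)\le\sqrt{M_k}+M_k(1-p_k),\\
f_k^{-1}&=(f_k+t_k)^{-1}+f_k^{-1}p_k\le1+M_kp_k.
\end{align*}
Take traces, integrate, divide by $M_k$ and let $k\to\infty$. Corollary \ref{mass} gives
$\int_X\Tr(1-\Theta)\ge\delta$ and $\int_X\Tr\Theta\ge\delta$.

(4) \emph{The subsheaf.} The first part of \eqref{limit} says that
$(1-\Theta_i)\bar\partial_\pm\Theta_i=0$ at every vertex and that
$(1-\Theta)\phi_a\Theta=0$ for every arrow. Theorem \ref{quoted}(2), applied for $I_+$
and for $I_-$, gives saturated subsheaves $F_{\pm i}\subset(E_i,\bar\partial_\pm)$ which
are subbundles off analytic sets $Z_\pm$ of codimension at least $2$. The projections
onto $F_{+i}$ and $F_{-i}$ both equal $\Theta_i$ almost everywhere, so they coincide off
$Z_+\cup Z_-$. The map $F_{\pm t(a)}\to E_{h(a)}/F_{\pm h(a)}$ induced by $\phi_a$
vanishes off $Z_\pm$, and hence everywhere because its target is torsion-free. We have
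obtained a coherent $Q$-subsheaf $\cF$. It is proper by (3), and $\mu(\cF)\ge\mu(\cE)$
by \eqref{CW} and \eqref{limit}.
\end{proof}

The theorem of Hu and Huang now follows.

\begin{theorem}\label{main}
Let $(X,I_+,I_-,g,b)$ be a compact generalized K\"ahler manifold with $g$ Gauduchon
for $I_+$ and for $I_-$, and let $Q$ be a quiver. An $I_\pm$-holomorphic $Q$-bundle
over $X$ has an $(\alpha,\sigma,\tau)$-Hermitian--Einstein metric if and only if it
is $(\alpha,\sigma,\tau)$-polystable.
\end{theorem}

\begin{proof}
Lemma \ref{easy} is one implication. For the other, first let $\cE$ be stable. By Lemma
\ref{unbounded}, $M(f)$ is bounded over all solutions of \eqref{pert} with
$\eps\in(0,1]$. By Lemma \ref{bounded}, $J$ then contains the closure of $J\cap(0,1]$.
With Proposition \ref{open}, this shows that $J\cap(0,1]$ is non-empty, open and closed
in $(0,1]$. It is therefore all of $(0,1]$, and its closure contains $0$. So $0\in J$,
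and $\cE$ has a Hermitian--Einstein metric.

If $\cE$ is polystable, its stable summands have Hermitian--Einstein metrics with the
common constant $\gamma=\mu(\cE)$. Their orthogonal sum is a Hermitian--Einstein metric
on $\cE$.
\end{proof}

\end{document}
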